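\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\BP{\mathbb{P}}\def\BQ{\mathbb{Q}}\def\BR{\mathbb{R}}\def\BZ{\mathbb{Z}}
\def\CN{\mathcal{N}}\def\CF{\mathcal{F}}\def\CD{\mathcal{D}}
\def\Poly{\mathrm{Poly}}\def\Rat{\mathrm{Rat}}\def\End{\mathrm{End}}
\def\preper{\mathrm{Preper}}\def\eps{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{On the number of rational maps with a given portrait}
\author{Claude}
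\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field of degree $D$, and let $P$ be a portrait with $n$ vertices. We count by height the maps of degree $d$ over $F$ whose preperiodic portrait is $P$. We obtain an asymptotic formula with a power-saving error term in three settings: polynomials, for every $P$ with $n\le d-25$; rational maps, for every $P$ with $n\le 2d-60$ that satisfies three explicit inequalities; and endomorphisms of $\BP^N$, for every $P$ with $n$ up to a constant multiple of $d$. In each case the proportion of maps of height at most $B$ with portrait $P$ is asymptotic to a positive constant times $B^{-DNn}$. The first and third results extend to preperiodic points of bounded degree. No conjecture is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $D$, and let $f$ be an endomorphism of $\BP^N$ of degree $d\ge2$ over $F$. For $e\ge1$, write $\preper_e(f,F)$ for the set of preperiodic points $z$ of $f$ with $[F(z):F]\le e$. When we count polynomials, we leave out the point $\infty$. This set is finite, and $f$ maps it to itself. A finite set with a self-map, drawn as a directed graph, is called a \textbf{portrait}.

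\begin{conjecture}[Morton--Silverman \cite{MS}]\label{conj}
The size of $\preper_e(f,F)$ is bounded in terms of $N,d,e$ and $D$.
\end{conjecture}

Over a fixed number field, Zhang \cite{Zhang} recently bounded the number of rational preperiodic points of $z^d+c$ for $d\ge4$. Looper \cite{Looper} did so for all polynomials, assuming a consequence of Vojta's conjecture. (A proof of Vojta's conjecture was announced in December 2026; see \cite[\S1.4]{Ann}. We do not use it.)

Conjecture \ref{conj} says that finitely many portraits occur, but not how often each one does. For the family $z^2+c$, Siu \cite{Siu} answered the second question by an asymptotic formula, assuming the conjecture. His proof depends on the fact that the parameters with a given portrait lie on a curve. For the family of all maps of degree $d$, these curves become the portrait moduli spaces of Doyle--Silverman \cite{DS}, whose dimension grows with $d$, and no general counting theorem is available.

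What is known in such families concerns the average number of preperiodic points. Le Boudec--Mavraki \cite{LM} showed that it tends to $0$ for suitably normalized polynomials over $\BQ$. Lee \cite{Lee} proved their conjecture that it is asymptotic to a constant times $B^{-1}$ at height $B$. See also Olechnowicz \cite{Ole} for one-parameter families.

We count maps with a prescribed portrait in the full families. Let $\CF$ be one of the following.
\begin{itemize}
\item $\End_d^N$, the endomorphisms of $\BP^N$ of degree $d$. These are given by $N+1$ forms, with $M=(N+1)\binom{N+d}{N}$ coefficients. We write $\Rat_d=\End_d^1$.
\item $\Poly_d$, the polynomials of degree $d$. These are given by pairs $(G(X,Y),\,qY^d)$, with $M=d+2$ coefficients. Here $N=1$.
\end{itemize}
Let $H(f)$ be the absolute multiplicative Weil height of the coefficient vector in $\BP^{M-1}$, and set
$$S_{F,e}(\CF,P,B):=\#\{f\in\CF(F):\preper_e(f,F)\cong P,\ H(f)\le B\}.$$
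In the next three theorems, $P$ is a portrait with $n$ vertices, $\delta$ is a positive constant, and $c=c_{F,e}(\CF,P)$ is the convergent series of Definition \ref{def:c}. In each of them $c>0$.

\begin{thm}\label{thm:poly}
If $n\le d-13e-12$, then
$$S_{F,e}(\Poly_d,P,B)=c\,B^{D(d+2-n)}\bigl(1+O(B^{-\delta})\bigr).$$
\end{thm}

\begin{thm}\label{thm:rat}
Suppose that $n\le 2d-60$, and that
\begin{enumerate}
\item[(P1)] every vertex of $P$ has in-degree at most $d-2$;
\item[(P2)] $P$ has at most $d-1$ fixed vertices;
\item[(P3)] $P$ has fewer than $2d-n$ vertices of exact period $2$.
\end{enumerate}
Then
$$S_{F,1}(\Rat_d,P,B)=c\,B^{D(2d+2-n)}\bigl(1+O(B^{-\delta})\bigr).$$
\end{thm}

The exponents are positive only for $n\le d+1$ and $n\le 2d+1$ respectively. For rational points, both ranges are therefore within an absolute constant of the largest possible. In higher dimension we prove the following.

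\begin{thm}\label{thm:end}
If $8e(N+1)^{2N+1}(n+e)<d$, then
$$S_{F,e}(\End_d^N,P,B)=c\,B^{D(M-Nn)}\bigl(1+O(B^{-\delta})\bigr).$$
\end{thm}

The proofs also control all larger portraits at once, although we do not know that there are finitely many of them.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] In the ranges of Theorems \ref{thm:poly} and \ref{thm:end}, the proportion of $f\in\CF(F)$ of height at most $B$ with $\#\preper_e(f,F)\ge n$ is asymptotic to a positive constant times $B^{-DNn}$.
\item[(b)] For every $d\ge2$, only $O(B^{50D})$ of the $\asymp B^{(2d+2)D}$ maps in $\Rat_d(F)$ of height at most $B$ have more than $2d$ preperiodic points in $\BP^1(F)$.
\end{enumerate}
\end{cor}

\begin{remark}
Conditions of the kind (P1)--(P3) arise because a binary form with all but one of its roots rational has its last root rational too. For example, fix $d$ rational points, and let one more range over the points of height $\ll B$. Each of these $\asymp B^{2D}$ choices is the set of fixed points of $\gg B^{Dd}$ maps in $\Rat_d(F)$ of height at most $B$. This gives the exponent $D(d+2)$ for $n=d+1$, rather than $D(d+1)$. The same construction on an invariant line of $\BP^N$ shows that the range in Corollary \ref{cor}(a) cannot be more than linear in $d$.
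\end{remark}

\begin{remark}
We do not prove Conjecture \ref{conj}. The numerical constants have not been optimized, and as they stand the three theorems say nothing for small $d$.
\end{remark}

\subsection{Overview of the proof}
Once the positions of the $n$ preperiodic points are fixed, the maps form a linear space, and Schanuel's method counts them. We sum these counts over all positions. Leading constants that are sums over the fibers of a fibration go back to Batyrev--Tschinkel \cite{BT}, and Lee \cite{Lee} sums in this way over a single fixed point. For many points there are three difficulties.

First, the best bound for the height of one preperiodic point allows far too many positions for $n$ points. On $\BP^1$ we show that the \emph{product} of the heights of up to $2d$ preperiodic points is $\ll H(f)^{24}$. The proof applies an exterior power of the Sylvester matrix to a Vandermonde vector. (Vandermonde products also underlie Benedetto's bound \cite{Ben}.)

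Second, for rational maps with $n$ near $d$ or larger, most of the points may follow a map $g$ of lower degree. The linear space then has many unusually short vectors. We count these positions by applying the same height inequality to $g$. Conditions (P1)--(P3) are used when $g$ is a constant, the identity, or an involution.

Third, on $\BP^N$ the usual height bound is too weak even for one point. We replace it by an inequality that bounds the height of a preperiodic point in terms of any space of forms vanishing there. Its right side is governed by the same quantity that measures the saving in the lattice point count.

\subsection{Outline of the paper}
Section \ref{sec:heights} collects estimates for points on linear spaces. Section \ref{sec:config} defines the constant $c$ and reduces each theorem to two upper bounds. Section \ref{sec:ineq} proves the height inequalities. Sections \ref{sec:poly}, \ref{sec:rat} and \ref{sec:end} prove the three theorems, and the corollary is deduced at the end.

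\subsection{Notations}
Implied constants depend only on $F,N,d,e$, and on $\eps>0$ where it appears. We write $h=\log H$, and we assume $B\ge2$.

\section{Preliminaries on counting rational points by height}\label{sec:heights}

\subsection{Weil heights}
The height of a nonzero vector, form or tuple of forms is the projective height of its coefficients. The height of a subspace is that of its Pl\"ucker vector. We use the following standard facts; see \cite[\S1.6, \S2.8]{BG}.
\begin{itemize}
\item If $A$ is a form and $v$ is a tuple of forms, of bounded degrees, then $h(Av)=h(A)+h(v)+O(1)$.
\item A nonzero wedge product satisfies $h(u\wedge v)\le h(u)+h(v)+O(1)$.
\item A subspace and its annihilator have the same height. Heights add in direct sums of subspaces supported on disjoint sets of coordinates.
\item If $L$ is a coordinate subspace, then $h(W\cap L)\le h(W)$. (Extend a basis of $W\cap L$ to one of $W$. The Pl\"ucker coordinates of $W\cap L$ then appear among those of $W$, up to signs and a common factor.)
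\end{itemize}

\subsection{Points on linear spaces}
Let $V\subset F^M$ be a subspace of dimension $m$. Write $\CN(V,B)$ for the number of points of $\BP(V)(F)$ of height at most $B$.

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item[(a)] Suppose that all nonzero vectors of $V$ have height at least $Y_0$, and that those of height less than $Y$ span a subspace of codimension at least $k$. Then
$$\CN(V,B)\ll(1+B/Y_0)^{D(m-k)}(1+B/Y)^{Dk}.$$
In particular, taking $Y_0=1$, we have $\CN(V,B)\ll B^{Dm}\min(Y,B)^{-Dk}$.
\item[(b)] If $V$ is spanned by vectors of height at most $B$, then $\CN(V,B)\ll B^{Dm}H(V)^{-D}$.
\item[(c)] A hypersurface of bounded degree in $\BP(V)$ has $O(B^{D(m-1)})$ points of height at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|v\|$ be the largest absolute value of a conjugate of a coordinate of $v$. Then $H(v)\le\|v\|$ for nonzero $v\in O_F^M$, and every point of $\BP^{M-1}(F)$ has a representative in $O_F^M$ with $\|v\|\ll H(v)$. Let $\lambda_1\le\dots\le\lambda_{Dm}$ be the successive minima of $V\cap O_F^M$. Then $\CN(V,B)\ll\prod_j(1+B/\lambda_j)$.

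In (a), all the $\lambda_j$ are at least $Y_0$, and the last $Dk$ are at least $Y$. In (b), all are $\ll B$. By Minkowski's second theorem their product is comparable to the covolume, which is $\asymp H(V)^D$ by \cite{Schmidt}.

For (c), project $V$ isomorphically onto $m$ of the coordinates. Each coordinate of a representative takes $O(B^D)$ values, and a nonzero polynomial of bounded degree has $O(B^{D(m-1)})$ zeros on such a grid.
\end{proof}

We also need Schanuel's theorem \cite{Schanuel} with an error term independent of $V$. Results of this kind are due to Thunder \cite{Thunder}; we include a proof for our height.

Let $D_w$ be the local degree at an archimedean place $w$. Let $\Omega$ be a fundamental parallelepiped for the logarithmic unit lattice. Let $\CD\subset(F\otimes\BR)^M$ be the bounded set of $v$ with
$$\bigl(D_w\log\max_i|v_{i,w}|\bigr)_w\in\Omega+(-\infty,0]\cdot(D_w)_w .$$
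With $\mu_F$ the group of roots of unity of $F$, put
$$c(V):=\frac{|Cl(F)|}{|\mu_F|\,\zeta_F(m)}\cdot\frac{\vol(\CD\cap(V\otimes\BR))}{\covol(V\cap O_F^M)}>0 .$$

\begin{lemma}\label{lem:schanuel}
If $m\ge3$, then $\CN(V,B)=c(V)B^{Dm}+O(B^{Dm-1})$, uniformly in $V$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ run over integral representatives of the ideal classes. M\"obius inversion gives
$$|\mu_F|\,\CN(V,B)=\sum_{\mathfrak a}\ \sum_{\mathrm N\mathfrak d\le B^D}\mu(\mathfrak d)\,\#\Bigl(V\cap(\mathfrak{ad})^M\cap B\,(\mathrm N\mathfrak a)^{1/D}\CD\Bigr).$$
The lattice $V\cap(\mathfrak{ad})^M$ has index $\mathrm N(\mathfrak{ad})^m$ in $V\cap O_F^M$, and its first minimum is $\gg(\mathrm N\mathfrak d)^{1/D}$.

We use the following consequence of \cite[Theorem 1.3]{BW}. Let $Z\subset\BR^k$ range over a family of bounded sets definable in an o-minimal structure. If $Z$ lies in a ball of radius $\rho$, then every lattice $\Lambda$ has $\vol(Z)/\covol(\Lambda)+O((1+\rho/\lambda_1(\Lambda))^{k-1})$ points in $Z$. The constant depends only on the family.

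In orthonormal coordinates, the linear sections of the dilates of $\CD$ belong to one family definable in $\BR_{\exp}$. So each term above equals its expected value up to $O(B^{Dm-1}(\mathrm N\mathfrak d)^{-m+1/D})$. These errors are summable since $m\ge3$. Completing the sum of the main terms over $\mathfrak d$ costs $O(B^D)$.
\end{proof}

\section{Preliminaries on configurations}\label{sec:config}

\subsection{Configurations and their linear spaces}

\begin{defn}
A \textbf{configuration} is a pair $x=(\Sigma,\varphi)$. Here $\Sigma\subset\BP^N(\overline F)$ is a finite Galois-stable set of points of degree at most $e$ over $F$, and $\varphi:\Sigma\to\BP^N(\overline F)$ is Galois-equivariant. For $\Poly_d$, all points are required to be finite. Put
$$\Sigma^+=\Sigma\cup\varphi(\Sigma),\qquad T(x)=\prod_{z\in\Sigma}H(z),\qquad T^+(x)=\prod_{z\in\Sigma^+}H(z).$$
We say that $x$ has \textbf{type $P$} if $\Sigma^+=\Sigma$ and $(\Sigma,\varphi)\cong P$. We say that $x$ is \textbf{nearly closed} if $\Sigma^+\setminus\Sigma$ is empty, or is the image of one Galois orbit in $\Sigma$ and has height no larger than that orbit. In that case $T^+(x)\le T(x)^2$.
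\end{defn}

Let $V_x\subset F^M$ be the space of coefficient vectors $v$ such that
\begin{equation}\label{eq:cond}
v(z)\wedge\varphi(z)=0\qquad\text{for all }z\in\Sigma .
\end{equation}
These conditions are Galois-stable, so $V_x\otimes\overline F$ is their solution space over $\overline F$. A map $f\in\CF(F)$ lies in $V_x$ exactly when $f|_\Sigma=\varphi$. We call $x$ \textbf{realizable} if there is such a map, and we let $\CN_x(B)$ be the number of them with $H(f)\le B$.

When $N=1$, write $[u,v]=u_0v_1-u_1v_0$ for pairs of binary forms, and let $\Pi_\Sigma$ be a binary form with simple zeros exactly on $\Sigma$. If $u$ and $v$ satisfy \eqref{eq:cond}, then $\Pi_\Sigma$ divides $[u,v]$. Hence
\begin{equation}\label{eq:gap}
[u,v]\ne0\quad\Longrightarrow\quad H(u)H(v)\gg T(x).
\end{equation}

\begin{lemma}\label{lem:count}
The number of configurations with $\#\Sigma$ bounded and $T^+(x)\le T$ is $O(T^{DN(e+1)+\eps})$.
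\end{lemma}

\begin{proof}
By counting minimal polynomials, there are $O(T^{D(e+1)})$ numbers $\alpha$ of degree at most $e$ over $F$ with $H(\alpha)^{[F(\alpha):F]}\le T$. Apply this to $N$ affine coordinates. There are then $O(T^{DN(e+1)})$ Galois orbits whose heights have product at most $T$. A dyadic decomposition over the orbits bounds the number of sets $\Sigma^+$, and each comes from $O(1)$ configurations.
\end{proof}

The next lemma takes the place of Conjecture \ref{conj}.

\begin{lemma}\label{lem:select}
If $\#\preper_e(f,F)>n$, then $f\in V_x$ for a nearly closed $x$ with $\Sigma^+\subset\preper_e(f,F)$ and $n<\#\Sigma\le n+e$.
\end{lemma}

\begin{proof}
The map $f$ acts on the Galois orbits in $\preper_e(f,F)$, and each component of the resulting graph has one cycle. List the orbits one component at a time. In each component, start with an orbit of largest height on the cycle, and list every other orbit after its image. Every initial segment of the list is nearly closed. Take the shortest one with more than $n$ points.
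\end{proof}

\subsection{The leading constant}

\begin{defn}\label{def:c}
We set $c_{F,e}(\CF,P):=\sum_xc(V_x)$, where $x$ runs over the realizable configurations of type $P$.
\end{defn}

\begin{example}
Take $F=\BQ$, $e=1$, $\CF=\Rat_d$, and let $P$ be one fixed vertex. A configuration is a point $z\in\BP^1(\BQ)$, and $V_z$ is a hyperplane of height $H(z)^{d+1}$. The constant is
$$\frac1{2\zeta(2d+1)}\sum_{z\in\BP^1(\BQ)}\frac{\vol([-1,1]^{2d+2}\cap(V_z\otimes\BR))}{\covol(V_z\cap\BZ^{2d+2})}.$$
\end{example}

\begin{prop}\label{prop:reduce}
Let $m=M-Nn\ge3$. Suppose that realizable configurations of type $P$ exist, and that they all have $\dim V_x=m$. Suppose also that there are $\theta,A>0$ such that:
\begin{enumerate}
\item[(i)] for all $Z\ge1$, the sum of $\CN_x(B)$ over the $x$ of type $P$ with $T(x)>Z$ is $O(B^{Dm}Z^{-\theta}+B^{Dm-1})$;
\item[(ii)] for each $x$ of type $P$, only $O(T(x)^AB^{Dm-1}\log B)$ of the maps counted by $\CN_x(B)$ have $\preper_e(f,F)\ne\Sigma$.
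\end{enumerate}
Then $c=c_{F,e}(\CF,P)$ is finite and positive, and $S_{F,e}(\CF,P,B)=cB^{Dm}(1+O(B^{-\delta}))$ for some $\delta>0$.
\end{prop}

\begin{proof}
Let $x$ be realizable. The points of $\BP(V_x)$ outside $\CF$ form the resultant hypersurface. So Lemmas \ref{lem:upper}(c) and \ref{lem:schanuel} give $\CN_x(B)=c(V_x)B^{Dm}+O(B^{Dm-1})$. Divide (i) by $B^{Dm}$ and let $B\to\infty$ in finite subsums. This gives $\sum_{T(x)>Z}c(V_x)\ll Z^{-\theta}$.

A map with portrait $P$ lies in $V_x$ for exactly one $x$ of type $P$. Using (ii) and Lemma \ref{lem:count} for $T(x)\le Z$, and (i) for the rest, we get
$$S_{F,e}(\CF,P,B)=cB^{Dm}+O\bigl(B^{Dm}Z^{-\theta}+Z^{A+DN(e+1)+1}B^{Dm-1}\log B\bigr).$$
Take $Z$ to be a small power of $B$.
\end{proof}

\section{Two height inequalities}\label{sec:ineq}

\subsection{Several points on $\BP^1$}
The case $k=1$ of the next lemma is classical. The point is that the coefficient of $h(g)$ does not grow with $k$.

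\begin{lemma}\label{lem:sylvester}
Let $g$ be a rational map of degree $\ell\ge1$ over $\overline\BQ$. Let $z_1,\dots,z_k$ be distinct points, with $1\le k\le\ell$. Then
$$(\ell-k+1)\sum_ih(z_i)\le\sum_ih(g(z_i))+(2\ell-k)h(g)+O_\ell(1).$$
\end{lemma}

\begin{proof}
Let $\epsilon_i$ be evaluation at $z_i$ on binary forms of degree $2\ell-1$, and let $\omega=\epsilon_1\wedge\dots\wedge\epsilon_k$. The $\epsilon_i$ span the annihilator of the multiples of $\Pi=\Pi_{\{z_1,\dots,z_k\}}$. Multiplication by a nonzero form is injective. So the Pl\"ucker vector of these multiples is a morphism in $\Pi\in\BP^k$, given by forms of degree $2\ell-k$. Therefore
$$h(\omega)=(2\ell-k)h(\Pi)+O(1)=(2\ell-k)\sum_ih(z_i)+O(1).$$

Write $g=(G_0,G_1)$. Let $S$ be the Sylvester isomorphism $(A_0,A_1)\mapsto A_0G_0+A_1G_1$ on pairs of forms of degree $\ell-1$. The functional $\epsilon_i\circ S$ is the tensor product of $g(z_i)$ with evaluation at $z_i$ in degree $\ell-1$. So $\omega'=\bigwedge_i(\epsilon_i\circ S)$ satisfies
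$$h(\omega')\le\sum_i\bigl(h(g(z_i))+(\ell-1)h(z_i)\bigr)+O(1).$$
Up to a scalar and signs, the entries of the inverse of $\bigwedge^kS$ are the minors of $S$ of size $2\ell-k$. Hence $h(\omega)\le h(\omega')+(2\ell-k)h(g)+O(1)$. Combine the three estimates.
\end{proof}

\begin{cor}\label{cor:sum}
Let $g$ have degree $\ell\ge2$, with $h(g)\le\eta+O(1)$.
\begin{enumerate}
\item[(a)] If $h(g(z))\le h(z)$, or if $z$ is preperiodic, then $h(z)\le3\eta+O(1)$.
\item[(b)] If $z_1,\dots,z_j$ are distinct and $h(g(z_i))\le3\eta+O(1)$ for all $i$, then
$$\sum_ih(z_i)\le6\max(1,2j/\ell)\,\eta+O_j(1).$$
In particular, this holds for any $j$ distinct preperiodic points.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $k=1$ and note that $(2\ell-1)/(\ell-1)\le3$. If $z$ is preperiodic, apply this to a highest point of its forward orbit.

For (b), let $k\le\lceil\ell/2\rceil$. Any $k$ of the points have total height at most $\frac{2\ell+2k}{\ell-k+1}\eta+O(1)\le6\eta+O(1)$. If $j>\lceil\ell/2\rceil$, apply this to the $\lceil\ell/2\rceil$ highest points and compare averages.
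\end{proof}

\subsection{One point on $\BP^N$}
Let $R_j$ be the space of forms of degree $j$ in $X_0,\dots,X_N$. Put $C_N=(N+1)^{2N}$.

\begin{lemma}\label{lem:macaulay}
Let $f\in\End_d^N(\overline\BQ)$ and $z\in\BP^N(\overline\BQ)$. If $W\subset R_d$ is any subspace of forms vanishing at $z$, then
$$d\,h(z)\le h(f(z))+C_N\bigl(h(W)+h(f)\codim_{R_d}W\bigr)+O(1).$$
\end{lemma}

\begin{proof}
Let $\Delta=(N+1)d$ and $b=\lfloor d/N\rfloor+1$. Sort the monomials $X^\alpha$ of degree $\Delta$ into classes according to $(\lfloor\alpha_i/b\rfloor)_{1\le i\le N}$. There are at most $C_N$ classes. The monomials of one class have a common divisor of degree at least $\Delta-N(b-1)\ge\Delta-d$. So $R_\Delta=\bigoplus_j\mu_jL_j$, with at most $C_N$ monomials $\mu_j$ and coordinate subspaces $L_j\subset R_d$.

Put $W'=\bigoplus_j\mu_j(W\cap L_j)$. Its elements vanish at $z$, and
$$h(W')\le C_Nh(W),\qquad 1\le s:=\codim_{R_\Delta}W'\le C_N\codim_{R_d}W .$$

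The components of $f$ have no common zero. By Macaulay's theorem, their multiples by monomials span $R_\Delta$. Choose such multiples $u_1,\dots,u_s$ forming a basis of $R_\Delta/W'$, and let $w$ be the Pl\"ucker vector of $W'$. For $u\in R_\Delta$, Cramer's rule and evaluation at $z$ give
$$(w\wedge u_1\wedge\dots\wedge u_s)\,u(z)=\sum_i(w\wedge u_1\wedge\dots\wedge u_{i-1}\wedge u\wedge u_{i+1}\wedge\dots\wedge u_s)\,u_i(z).$$
Let $u$ run over the monomials. The left sides form a vector of height $\Delta h(z)$. The right sides are linear in $w$, linear in the $u_i(z)$, and of degree $s-1$ in the coefficients of $f$. Hence
$$\Delta h(z)\le h(W')+(s-1)h(f)+(\Delta-d)h(z)+h(f(z))+O(1).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Let $\CF=\Poly_d$ and $m=d+2-n$. Let $x$ be nearly closed, with $s=\#\Sigma\le n+e$. By Lagrange interpolation, $\dim V_x=d+2-s$. Adding a suitable multiple of $\Pi_\Sigma$ to the interpolating polynomial shows that $x$ is realizable.

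\begin{lemma}\label{lem:poly}
Suppose that $\Sigma^+$ consists of preperiodic points of some $f\in\Poly_d(F)$ with $H(f)\le B$. Then
$$\CN_x(B)\ll B^{D(d+2-s)}\,T^+(x)^{-D(e+1+1/12)}.$$
\end{lemma}

\begin{proof}
Write $T=T(x)$ and $T^+=T^+(x)$. A nonzero vector $(G,qY^d)\in V_x$ with $q=0$ has $\Pi_\Sigma\mid G$, so its height is $\gg T$. Two vectors with $q\ne0$ and vanishing bracket are proportional. So by \eqref{eq:gap}, for a small constant $\kappa>0$, the vectors of height less than $\kappa T^{1/2}$ span at most a line. Lemma \ref{lem:upper}(a) gives
$$\CN_x(B)\ll B^{D(d+2-s)}\min(T^{1/2},B)^{-D(d+1-s)}.$$
Since $\#\Sigma^+\le n+2e\le d$, Corollary \ref{cor:sum}(b) gives $T^+\ll B^{12}$. Also $T^+\le T^2$. Thus $\min(T^{1/2},B)\gg(T^+)^{1/12}$. Finally $d+1-s\ge12(e+1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Lemma \ref{lem:poly} applies to every $x$ of type $P$ with $\CN_x(B)>0$. Summing dyadically with Lemma \ref{lem:count} proves condition (i) of Proposition \ref{prop:reduce}, with $\theta=D/13$.

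Now sum over the configurations supplied by Lemma \ref{lem:select}, which have $s\ge n+1$. This gives
\begin{equation}\label{eq:morepoly}
\#\{f\in\Poly_d(F):H(f)\le B,\ \#\preper_e(f,F)>n\}\ll B^{D(m-1)},
\end{equation}
and condition (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:rat}}\label{sec:rat}

Let $\CF=\Rat_d$ and $e=1$. Let $P$ be as in the theorem, so that $m=2d+2-n\ge62$.

\subsection{The structure of $V_x$}

\begin{lemma}\label{lem:exist}
Realizable configurations of type $P$ exist, and they satisfy $\dim V_x=m$.
\end{lemma}

\begin{proof}
Clearly $\dim V_x\ge m$. Suppose $f\in V_x$ is a map of degree $d$. Then $v\mapsto[v,f]/\Pi_\Sigma$ sends $V_x$ to the forms of degree $2d-n$, and its kernel is spanned by $f$. So $\dim V_x=m$. This argument works over any field.

Consider $z^d+t$ with $t\in\mathbb C$ transcendental. It has $d$ finite fixed points, and at least $2d$ points of each exact period greater than $1$. Every finite preperiodic point has $d$ distinct preimages. By (P1) and (P2), $P$ embeds in its graph of preperiodic points.

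At the resulting point of $(\BP^1)^n$, the conditions \eqref{eq:cond} have full rank. So their solutions form a vector bundle on a Zariski neighborhood of that point. The fibers containing a map of degree $d$ lie over a nonempty open set, which has $F$-points with distinct coordinates.
\end{proof}

Fix a realizable $x$ of type $P$, and write $V=V_x$ and $T=T(x)$. Let $f_0$ be a nonzero pair of forms over $F$, of least degree $a$, satisfying \eqref{eq:cond}. Counting coefficients shows that $a\le n/2\le d-30$. By Cramer's rule we may choose $f_0$ with
$$H_0=H_0(x):=H(f_0)\ll T^{O(1)}.$$
Removing the common factor from $f_0$ leaves a map $g$ of some degree $\ell\ge0$. Put
$$I=\{z\in\Sigma:g(z)=\varphi(z)\},\qquad J=\Sigma\setminus I .$$
A multiple $Ag$ satisfies \eqref{eq:cond} exactly when $\Pi_J\mid A$. So $f_0=\Pi_Jg$ up to a scalar, and $a=\ell+\#J$. Define
$$W_0=\{v\in V:[v,f_0]=0\},\qquad Q_v=[v,f_0]/\Pi_\Sigma,\qquad k=k(x):=\codim_VW_0 .$$
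The space $W_0$ consists of the multiples of $f_0$ of degree $d$, and has dimension $d+1-a$. It contains no map of degree $d$. Hence
\begin{equation}\label{eq:k}
k=d+1+a-n=d+1+\ell-\#I,\qquad 1\le k\le m/2 .
\end{equation}
By dimensions, $v\mapsto Q_v$ maps $V$ onto the forms of degree $k-1$.

\begin{lemma}\label{lem:iso}
Let $W\subset V$ be a subspace on which the bracket vanishes identically. Then $W\subset W_0$ or $\dim W\le k$. In both cases $\codim_VW\ge k$.
\end{lemma}

\begin{proof}
The nonzero elements of $W$ are proportional over $F(X,Y)$. So either $W\subset W_0$ or $W\cap W_0=0$. Now use $k\le m/2$.
\end{proof}

\begin{lemma}\label{lem:k}
If $g$ is constant or the identity, then $k\ge3$. If $g$ is an involution, then $k\ge2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:k}, by (P1) and (P2) respectively.

Let $g$ be an involution, and let $p$ be the number of vertices of exact period $2$. If $z$ and $\varphi(z)$ both lie in $I$, then $\varphi^2(z)=z$. As $g$ has two fixed points, there are at most $p+2$ such $z$. The other points of $I$ map injectively into $J$. So $2\#I\le n+p+2\le2d+1$ by (P3), and \eqref{eq:k} gives $k\ge2$.
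\end{proof}

\subsection{Configurations of large height}

\begin{lemma}\label{lem:special}
Let $1\le k\le4$ and $T,U\ge1$. The number of realizable $x$ of type $P$ with $k(x)=k$, $T(x)\le T$ and $H_0(x)\le U$ is
$$O\bigl(T^{D(k-1/30)}\,U^{53.6D}\bigr).$$
\end{lemma}

\begin{proof}
Label $\Sigma$ by the vertices of $P$. We may fix $\ell$, and the set of vertices that lie in $J$. Put $\eta=\log U$. Since $f_0=\Pi_Jg$,
$$h(g)+\sum_{z\in J}h(z)\le\eta+O(1).$$
So the points of $J$ can be chosen in $O(U^{2D+\eps})$ ways. Lemma \ref{lem:count} also gives the overall bound $O(T^{2D+\eps})$.

\textit{Case 1: $\ell=0$.} Here $k\ge3$ by Lemma \ref{lem:k}, and the overall bound suffices.

\textit{Case 2: $\ell=1$.} There are $O(U^{7D})$ choices for $g$ and $J$. They determine every point whose forward orbit meets $J$. Since $g$ is injective, the remaining points lie on cycles contained in $I$. A cycle of length $r$ has $O(1)$ possible positions unless $g$ has order $r$. This settles the case where $g$ has infinite order.

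Suppose $g$ has order $r$. Each $r$-cycle in $I$ is determined by a lowest point on it, and the heights of these lowest points have product at most $T^{1/r}$. So there are $O(U^{7D}T^{2D/r+\eps})$ configurations. We have $2/r\le k-1/3$, by Lemma \ref{lem:k} if $r\le2$ and trivially if $r\ge3$.

\textit{Case 3: $\ell\ge2$.} Each point of $I$ either reaches $J$ in at most $n$ steps under $g$, or solves $g^i(z)=g^j(z)$ for some $i<j\le n$. So $g$ and $J$ determine $x$ up to $O(1)$ choices. We claim that, given $J$, there are $O(U^{100D})$ choices for $g$.

For $\ell\le49$ this follows by counting the $2\ell+2$ coefficients. Let $\ell\ge50$. A highest point of $\Sigma$ either lies in $J$ or satisfies $h(g(z))\le h(z)$. So by Corollary \ref{cor:sum}(a), all points of $\Sigma$ have height at most $3\eta+O(1)$.

By \eqref{eq:k}, $\#I\ge d+\ell-3\ge2\ell+1$. Fix a set $I_1\subset I$ of $2\ell+1$ vertices, and put $K=(I_1\cup\varphi(I_1))\cap I$. Then $\#K\le4\ell+2$, and Corollary \ref{cor:sum}(b) applied to $g$ gives
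$$\sum_{z\in K}h(z)\le49\eta+O(1).$$
So the points of $K$ can be chosen in $O(U^{98D+\eps})$ ways. Together with $J$, they prescribe the values of $g$ at $2\ell+1$ points, and these determine $g$. This proves the claim.

The number of configurations is therefore
$$\ll\min(T^{2D+\eps},U^{103D})\le(T^{2D+\eps})^{0.48}(U^{103D})^{0.52},$$
which is within the stated bound because $k\ge1$.
\end{proof}

\begin{prop}\label{prop:tail}
The sum of $\CN_x(B)$ over the $x$ of type $P$ with $T(x)>Z$ is $O(B^{Dm}Z^{-D/30}+B^{49D})$.
\end{prop}

\begin{proof}
If $\CN_x(B)\ge1$, then $T\ll B^{24}$ by Corollary \ref{cor:sum}(b). So by Lemma \ref{lem:count}, the $x$ with $\CN_x(B)=1$ contribute $O(B^{49D})$. From now on let $\CN_x(B)\ge2$. Then \eqref{eq:gap} gives $T\ll B^2$.

Let $W$ be spanned by the vectors of $V$ of height less than $\kappa T^{1/2}$, for a small constant $\kappa>0$. By \eqref{eq:gap}, the bracket vanishes on $W$. If $k\ge5$, then $\codim_VW\ge5$ by Lemma \ref{lem:iso}.

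The same bound holds if $H_0\ge T^{1/2}$. Indeed, nonzero vectors of $W_0$ have height $\gg H_0$. So $W=0$ or $W\not\subset W_0$, and then $\dim W\le k\le m/2$. In both situations Lemma \ref{lem:upper}(a) gives $\CN_x(B)\ll B^{Dm}T^{-5D/2}$. By Lemma \ref{lem:count}, these $x$ contribute $O(B^{Dm}Z^{-D/3})$.

It remains to treat $k\le4$ and $H_0<T^{1/2}$. By \eqref{eq:gap}, vectors outside $W_0$ have height $\gg T/H_0$. One of them has height at most $B$, so $H_0<T/H_0\ll B$. Apply Lemma \ref{lem:upper}(a) with $Y_0\asymp H_0$ and $Y\asymp T/H_0$. Since $m-2k\ge54$, we get
$$\CN_x(B)\ll(B/H_0)^{D(m-k)}(BH_0/T)^{Dk}\le B^{Dm}\,T^{-Dk}H_0^{-54D}.$$
Sum over dyadic ranges of $T$ and $H_0$, using Lemma \ref{lem:special}.
\end{proof}

\subsection{Additional preperiodic points}
Call a point \textbf{extra} for $f\in V$ if it lies in $\preper_1(f,F)\setminus\Sigma$.

\begin{prop}\label{prop:extra}
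Only $O(T^{O(1)}B^{D(m-1)}\log B)$ of the maps counted by $\CN_x(B)$ have an extra point.
\end{prop}

\begin{proof}
The form $Q_f$ is nonzero. For $z\notin\Sigma$, we have $Q_f(z)=0$ exactly when $f(z)=g(z)$.

\textit{Step 1.} Let $U\ge1$. We show that only $O(U^{2D}B^{D(m-1)})$ maps have an extra point $z$ with
\begin{equation}\label{eq:step1}
Q_f(z)\ne0\quad\text{and}\quad H(f(z))\le U\,H(z).
\end{equation}
Fix $z$ and $w=f(z)\ne g(z)$. Then $V'=\{v\in V:v(z)\wedge w=0\}$ is a hyperplane of $V$. A nonzero vector $Af_0\in V'\cap W_0$ has $A(z)=0$, so its height is $\gg H(z)$. The bracket of two vectors of $V'$ vanishes at $z$.

Consider the vectors of $V'$ of height less than $\kappa H(z)^{1/2}$, with $\kappa$ small. By the last two remarks, they lie outside $W_0$ and their brackets are zero. By Lemma \ref{lem:iso}, their span has codimension at least $m/2-1\ge30$ in $V'$. Corollary \ref{cor:sum}(a) gives $H(z)\ll B^3$, so
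$$\CN(V',B)\ll B^{D(m-1)}\min(H(z)^{1/2},B)^{-30D}\ll B^{D(m-1)}H(z)^{-10D}.$$
There are $O((UH(z))^{2D})$ choices of $w$, and $\sum_zH(z)^{-8D}$ converges. This proves the claim.

If $f$ has extra points and none is a root of $Q_f$, then a highest one satisfies \eqref{eq:step1} with $U=T$. So we may assume that some extra point $\rho$ is a root of $Q_f$. In particular $k\ge2$.

\textit{Step 2: $k\ge3$.} The hyperplane $V''=\{v\in V:Q_v(\rho)=0\}$ contains $W_0$ with codimension at least $2$. For $v\in V''\setminus W_0$, the nonzero form $[v,f_0]$ vanishes at $\rho$, so $H(v)\gg H(\rho)/H_0$. Hence $H(\rho)\ll BH_0$, and
$$\CN(V'',B)\ll B^{D(m-1)}(H_0/H(\rho))^{2D}.$$
The sum over $\rho$ is $O(H_0^{2D}B^{D(m-1)}\log(BH_0))$, which is acceptable.

\textit{Step 3: $k=2$.} Now $\rho$ is the only root of $Q_f$, and $f(\rho)=g(\rho)$. By Lemma \ref{lem:k}, $g$ is neither constant nor the identity. So only $O(1)$ points $\rho$ satisfy $g(\rho)\in\Sigma\cup\{\rho\}$, and each confines $f$ to a hyperplane of $V$.

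Otherwise $g(\rho)$ is an extra point different from $\rho$. Let $z$ be a highest extra point different from $\rho$. Lemma \ref{lem:sylvester} for one point gives $H(\rho)\ll H_0^2H(g(\rho))\le H_0^2H(z)$. So $z$ satisfies \eqref{eq:step1} with $U\ll TH_0^2$, and Step 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Lemma \ref{lem:exist} and Propositions \ref{prop:tail} and \ref{prop:extra} verify the hypotheses of Proposition \ref{prop:reduce}.
\end{proof}

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}

Let $\CF=\End_d^N$ and $m=M-Nn$. Let $x$ be nearly closed, with $s=\#\Sigma\le n+e$; note that $s\le d/2$. Write $t=\log T(x)$, and let $I_\Sigma\subset R_d$ be the space of forms vanishing on $\Sigma$.

Products of linear forms show that $\Sigma$ imposes independent conditions on $R_d$, and that $I_\Sigma$ has no common zero outside $\Sigma$. So $\dim V_x=M-Ns$. For $z\notin\Sigma$, the condition $v(z)=0$ has codimension $N+1$ in $V_x\otimes\overline F$. For $z\in\Sigma$, it has codimension $1$. Hence a general $v\in V_x$ has no zero on $\BP^N$, and $x$ is realizable.

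\subsection{Forms vanishing on $\Sigma$}

\begin{lemma}\label{lem:vdm}
If $W\subset I_\Sigma$ has codimension $k$, then $(d-s+1)t\le h(W)+kt+O(1)$.
\end{lemma}

\begin{proof}
We work over $\overline F$. Choose coordinate vectors $z_1,\dots,z_s$ for the points of $\Sigma$. The ideal of $z_j$ is generated by the linear forms $z_{j,\alpha}X_\beta-z_{j,\beta}X_\alpha$, which have height at most $h(z_j)$.

A product of $s$ ideals generated by linear forms has regularity $s$ \cite[Theorem 3.1]{CH}, so it agrees with its saturation in degrees at least $s$. Thus $I_\Sigma$ is spanned by products of $s$ of the above linear forms, one for each point, with a monomial. These have height at most $t+O(1)$. Adjoining $k$ of them to $W$ gives
$$h(I_\Sigma)\le h(W)+kt+O(1).$$

On the other hand $h(I_\Sigma)=h(\omega)$, where $\omega$ is the wedge of the evaluation functionals at the $z_i$. Fix a place, with sup norm $\|\cdot\|$. For $j<i$, let $l_{ij}$ be one of the linear forms attached to $z_j$ with $|l_{ij}(z_i)|=\|z_i\wedge z_j\|$. Let $X_{\alpha(i)}$ be a coordinate that is largest at $z_i$.

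The values of the forms $X_{\alpha(i)}^{d-i+1}\prod_{j<i}l_{ij}$ on $\Sigma$ make a triangular matrix. Its determinant is the pairing of $\omega$ with the wedge of these forms. Therefore
$$\prod_i\|z_i\|^{d-i+1}\prod_{j<i}\|z_i\wedge z_j\|\ll\|\omega\|\prod_j\|z_j\|^{s-j},$$
with constant $1$ at finite places. Take logarithms and sum over the places. Since $h(z_i\wedge z_j)\ge0$, we get $h(\omega)\ge(d-s+1)t-O(1)$.
\end{proof}

\subsection{Upper bound for $\CN_x(B)$}

\begin{prop}\label{prop:end}
We have $\CN_x(B)\ll B^{D(M-Ns)}\,T(x)^{-D(2N(e+1)+1)}$.
\end{prop}

\begin{proof}
We may assume that $s\ge1$, and that $V_x$ contains a map $f$ with $H(f)\le B$. Let $U\subset V_x$ be spanned by the vectors of height at most $B$, and put
$$E=h(U)+\codim_{V_x}U\cdot\log B.$$
By Lemma \ref{lem:upper}(b), $\CN_x(B)\ll B^{D(M-Ns)}\exp(-DE)$. We need a lower bound for $E$.

Choose $p=(1,j,0,\dots,0)$ with $0\le j\le s$ and $p\notin\varphi(\Sigma)$. For $G\in R_d$, the tuple $Gp$ lies in $V_x$ exactly when $G\in I_\Sigma$. So $W=\{G:Gp\in U\}$ is a subspace of $I_\Sigma$, of codimension $k\le\codim_{V_x}U$. After a linear change of bounded height, $R_d\,p$ is a coordinate subspace. So $h(W)\le h(U)+O(1)$, and
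$$h(W)+k\log B\le E+O(1).$$

If $t\le\log B$, Lemma \ref{lem:vdm} gives $(d-s+1)t\le E+O(1)$.

If $t>\log B$, multiply the inequality of Lemma \ref{lem:vdm} by $(\log B)/t$. This gives
$$s\log B\le(d-s+1)\log B\le E+O(1).$$
Let $z$ be a highest point of $\Sigma$. Then $h(z)\ge t/s$, and $h(f(z))\le h(z)$ because $x$ is nearly closed. By Lemma \ref{lem:macaulay},
$$(d-1)\,t/s\le C_N\bigl(h(W)+(k+s)\log B\bigr)+O(1)\le2C_NE+O(1).$$

In both cases $E\ge\frac{d-1}{2C_Ns}\,t-O(1)$. The hypothesis of the theorem gives $\frac{d-1}{2C_Ns}\ge4e(N+1)\ge2N(e+1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
By Lemma \ref{lem:count}, there are $O(T^{2DN(e+1)+\eps})$ nearly closed $x$ with $s\le n+e$ and $T(x)\le T$. So Proposition \ref{prop:end} proves condition (i) of Proposition \ref{prop:reduce}, with $\theta=D/2$. Summing over the configurations supplied by Lemma \ref{lem:select} gives
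\begin{equation}\label{eq:moreend}
\#\{f\in\End_d^N(F):H(f)\le B,\ \#\preper_e(f,F)>n\}\ll B^{D(m-N)},
\end{equation}
and condition (ii) follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
For (a), add the asymptotic formulas for the finitely many portraits with $n$ vertices. Larger portraits are negligible by \eqref{eq:morepoly} or \eqref{eq:moreend}. Then divide by the total number of maps, which is asymptotic to $c(F^M)B^{DM}$.

Part (b) is trivial for $d\le24$, so let $d\ge25$. Apply Lemma \ref{lem:select} with $e=1$ and $n=2d$. The resulting configuration prescribes $2d+1$ values of $f$, so it determines $f$. Since $\#\Sigma^+\le2d+2$, Corollary \ref{cor:sum}(b) gives $T^+(x)\ll B^{24(d+1)/d}$. The claim follows from Lemma \ref{lem:count}, because $48(d+1)/d<50$. \qed

\end{document}
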